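\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\R}{Re}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\n}{\mathbf n}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Galois descents have bounded index]{Galois descents of multiple polylogarithms\\ have bounded index}
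\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in any one-parameter algebraic family of motivic multiple polylogarithms, a non-trivial Galois descent can shrink the field of the argument only by a bounded index. The bound is independent of the weight, the depth, the argument and the target field. For multiple polylogarithms in one variable, the optimal bound is $2$. In each family, only finitely many algebraic points admit a descent to a given cyclotomic level, even when all weights are taken together.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k_1,\dots,k_n$, the series
\begin{equation}
\Li_{k_1,\dots,k_n}(z_1,\dots,z_n):=\sum_{\ell_1>\dots>\ell_n>0}\frac{z_1^{\ell_1}\cdots z_n^{\ell_n}}{\ell_1^{k_1}\cdots\ell_n^{k_n}}
\end{equation}
continues analytically to a multiple polylogarithm (MPL) of weight $k_1+\dots+k_n$ and depth $n$. Its values at $N$-th roots of unity are the cyclotomic multiple zeta values (CMZVs) of level $N$; levels $1$ and $2$ give the multiple zeta values (MZVs) and their alternating analogs (AMZVs). An MPL with arguments in a number field is a period of a mixed Tate motive over that field. A \emph{Galois descent} takes place when a combination of such values is a period over a smaller field.

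For example, put
\begin{equation}\label{eq:g}
g_{w,n}(z):=(-1)^n\sum_{k_1+\dots+k_n=w}\Li_{k_1,\dots,k_n}(z,1,\dots,1),\qquad \varrho:=e^{\pi i/3}.
\end{equation}
Settling conjectures of Au \cite{Au} and Broadhurst \cite{Broadhurst}, Zhou \cite{Zhou} showed that $\R g_{w,n}(i)$ and $\R g_{w,n}(\frac{1+i}2)$ are combinations of AMZVs, and that $\R g_{w,n}(\varrho)$ is a combination of MZVs. Each of these descents goes from a quadratic field to $\Q$. Zhou also reported that computations in small weights revealed nothing similar at several other roots of unity. This leads to the following question.

\begin{question}\label{q}
Fix a family of MPLs whose arguments are algebraic functions of one parameter $z$, and allow all weights and depths.
\begin{enumerate}
\item[(a)] How far below the field of $z$ can a combination of their values descend?
\item[(b)] How many algebraic points $z$ admit a descent to a prescribed level?
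\end{enumerate}
\end{question}

Earlier studies of descents fix the arguments. Deligne \cite{Deligne} and Hirose \cite{Hirose} determined the motivic CMZVs of certain levels, and Glanois \cite{Glanois} gave descent criteria for $N\in\{2,3,4,6,8\}$. Particular families at such levels were treated by Charlton--Hoffman--Sato \cite{CHS} and Xu--Zhao \cite{XuZhao}. For a moving argument, relations among logarithms are the subject of the finiteness theorems of Bombieri--Masser--Zannier \cite{BMZ} and Maurin \cite{Maurin}. In weight $2$, Zagier \cite{Zagier} explained the scarcity of special values of the dilogarithm by requiring the Bloch--Wigner function to vanish at all conjugates of the argument. We take from him the idea of testing a relation on all conjugates.

In this note, we answer both parts of Question \ref{q} for motivic MPLs. We disregard the trivial descents, which follow from functional equations and relations among logarithms. For each family defined over a number field $K$, we find a constant $D$ such that
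\begin{equation}\label{eq:main}
\text{a descent at $z$ to a number field $L\supseteq K$}\quad\Longrightarrow\quad[L(z):L]\le D
\end{equation}
(Theorem \ref{thm:main}). The constant is independent of $z$, $L$ and the weight. At every point of larger degree, we determine \emph{all} algebraic relations among the values over the ring of mixed Tate periods of $L$: they follow from functional equations and at most one relation among logarithms. For the functions $\Li_{k_1,\dots,k_n}(z,1,\dots,1)$ one can take $D=2$ (Theorem \ref{thm:two}), so the descents of Au, Broadhurst and Zhou are as long as possible. The answer to (b) is ``finitely many'' (Corollary \ref{cor:finite}).

These results assert the absence of relations. They are unconditional for motivic periods. To transfer them to complex numbers, one needs Grothendieck's period conjecture for mixed Tate motives.

In \S\ref{sec:mot}, we turn descents into a property of a Lie algebra. In \S\ref{sec:lem}, we attach two units to a descent, and count the conjugates of $z$ by applying Rolle's theorem on closed curves. No zeros are lost on a closed curve, and this is why our bounds do not depend on the weight. In \S\ref{sec:gen}, we combine this count with arithmetic equidistribution to prove \eqref{eq:main}, and then return to fixed levels and to the sums \eqref{eq:g}.

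\section{Motivic Galois descents of multiple polylogarithms}\label{sec:mot}

\subsection{Motivic periods and one-parameter families}

Number fields are subfields of $\Qb\subset\C$. For a number field $L$ and a subspace $\Gamma\subseteq L^\times\otimes\Q$, let $\mathrm{MT}(L)_\Gamma$ be the category of mixed Tate motives over $L$ whose Kummer subquotients have classes in $\Gamma$. Its Tannakian group for the canonical fiber functor $\omega$ is $\mathbb G_m\ltimes U_{L,\Gamma}$, with $U_{L,\Gamma}$ pro-unipotent. Its ring of motivic periods is
\[
\cP(L,\Gamma):=\cO\big(\mathrm{Isom}^\otimes(\omega,\omega_{\rm Betti})\big).
\]
We omit $\Gamma$ when it equals $L^\times\otimes\Q$, and we place $\Q(w)$ in degree $w$. We use the following facts from Deligne--Goncharov \cite[\S\S1--2]{DG}, in which $L'/L$ is a finite Galois extension.
\begin{enumerate}
\item[(F1)] The map $U_{L'}\to U_{L,\Gamma}$ is surjective. If $\cK$ is its kernel, then $\Spec\cP(L')$ is a $\cK$-torsor over $\Spec\cP(L,\Gamma)$. The degree-one part of $\operatorname{Lie}\cK$ is dual to $(L'^\times\otimes\Q)/\Gamma$.
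\item[(F2)] Conjugation of motives makes $\Gal(L'/L)$ act on $U_{L'}$. The subring $\cO(U_{L,\Gamma})$ of $\cO(U_{L'})$ is fixed pointwise.
\item[(F3)] A graded subspace of $\omega(M)$ that defines a sub-Hodge structure at every complex embedding comes from a submotive of $M$.
\end{enumerate}

A \emph{family} over a number field $K$ consists of a smooth, geometrically connected affine curve $Y/K$, a point $x\in Y(K)$, and regular functions $a_1,\dots,a_r$ on $Y$ whose differences $a_i-a_j$ ($i\ne j$) are units, not all constant. We assume that the \emph{punctures}, which are the points added in the smooth completion $\overline Y$, are $K$-rational. Any finite list of algebraic functions of one variable over $\Qb$ fits into a family, once $K$ is large enough.

Among the differences, choose a basis of their multiplicative $\Q$-span modulo constants. Divide its members by their values at $x$, and call the resulting units $f_1,\dots,f_\ell$. Write $f^{\m}:=\prod_k f_k^{m_k}$. The Knizhnik--Zamolodchikov form on the configuration space of $r$ points pulls back to
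\begin{equation}
\sum_{i<j}t_{ij}\dlog(a_i-a_j)=\sum_{k=1}^\ell e_k\dlog f_k ,
\end{equation}
where the $e_k$ are linearly independent rational combinations of the generators $t_{ij}$ of the infinitesimal braid Lie algebra. Let $\mathfrak g=\prod_{w\ge1}\mathfrak g_w$ be the complete graded Lie algebra generated by the $e_k$, and put $\Pi:=\exp\mathfrak g$. We identify $\Q^\ell$ with the dual of $\mathfrak g_1$.

The Chen series $I_\gamma$ of a path $\gamma$ in $Y(\C)$ lies in $\Pi(\C)$. We compose paths from right to left. The series of the paths with given endpoints are Zariski dense in $\Pi$, because the residues at the punctures span $\mathfrak g_1$. Thus $\cO(\Pi)$ is exactly the algebra of functions on the universal cover of $Y(\C)$ obtained by restricting iterated integrals of the configuration space. In particular, all functional equations already hold in $\cO(\Pi)$. With mixed Tate periods over $K$ as coefficients, these functions include every iterated integral on the line whose endpoints and poles are among the $a_i$. These are the MPLs of the family.

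The path torsors of the configuration space are mixed Tate \cite[\S\S3--4]{DG}. By density and (F3), the paths in $Y$ from $s$ to $t$, for $s,t\in Y(\Qb)$, span a motivic subtorsor $\Pi_{s,t}$ with $\omega(\Pi_{s,t})=\Pi$.

The \emph{one-variable family} is given by $K=\Q$, $Y=\mathbb P^1\smallsetminus\{0,1,\infty\}$ and $(a_1,a_2,a_3)=(0,1,t)$. Here $(f_1,f_2)=(t,1-t)$, the Lie algebra $\mathfrak g$ is free, and we take for $x$ the standard tangential base point at $0$. The algebra $\cO(\Pi)$ is generated by $\log t$ and the functions $\Li_{k_1,\dots,k_n}(t,1,\dots,1)$.

\subsection{A criterion for descents}

A \emph{target} is a pair $(L,\Gamma)$ such that $L\supseteq K$ and $\Pi_{x,x}$ is defined in $\mathrm{MT}(L)_\Gamma$. The choice $\Gamma=L^\times\otimes\Q$ is always allowed. Given $z\in Y(\Qb)$, choose a finite Galois extension $L'/L$ over which $z$ is rational. A path from $x$ to $z$ defines the motivic evaluation map
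\begin{equation}
\mathrm{ev}_z\colon\cP(L,\Gamma)\otimes\cO(\Pi)\longrightarrow\cP(L').
\end{equation}
Its kernel is the ideal of all algebraic relations over $\cP(L,\Gamma)$ among the motivic MPLs at $z$. Put
\[
\Lambda_z:=\{\m\in\Q^\ell\mid f^{\m}(z)\in\Gamma\}.
\]
For $\m\in\Lambda_z$, the value $c_{\m}:=\mathrm{ev}_z(\log f^{\m})$ lies in $\cP(L,\Gamma)$. We call $\log f^{\m}-c_{\m}$ a \emph{logarithmic relation}. We say that $z$ \emph{admits a descent} to $(L,\Gamma)$ if the logarithmic relations do not generate $\ker\mathrm{ev}_z$. The \emph{index} of the descent is $[L(z):L]$.

The group $\cK$ acts trivially on $\Pi_{x,x}$. It therefore acts on $\Pi_{x,z}$ by left multiplication, through a homomorphism $c_z\colon\cK\to\Pi_{z,z}$ that is equivariant under $\mathbb G_m\ltimes U_{L'}$. So the Lie algebra $\mathfrak n$ of $c_z(\cK)$ is a submotive of $\operatorname{Lie}\Pi_{z,z}$. By (F1), we have $\mathfrak n_1=\Lambda_z^\perp$, and hence
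\[
\mathfrak n\subseteq\mathfrak a:=\Lambda_z^\perp\oplus\mathfrak g_{\ge2}.
\]

\begin{lemma}\label{lem:crit}
The point $z$ admits a descent to $(L,\Gamma)$ if and only if $\mathfrak n\ne\mathfrak a$. In that case, $\Lambda_z\ne0$.
\end{lemma}

\begin{proof}
The morphism $\Spec\cP(L')\to\Spec\cP(L,\Gamma)\times\Pi$ defined by $\mathrm{ev}_z$ is $\cK$-equivariant. By (F1), its scheme-theoretic image is a torsor under $\exp\mathfrak n$ over $\Spec\cP(L,\Gamma)$. The logarithmic relations cut out a torsor under $\exp\mathfrak a$ that contains this image. The two coincide if and only if $\mathfrak n=\mathfrak a$. If $\Lambda_z=0$, then $\mathfrak n$ contains the generators of $\mathfrak g$, so $\mathfrak n=\mathfrak a=\mathfrak g$.
\end{proof}

\section{Galois descents along lemniscates}\label{sec:lem}

\subsection{Tempered units attached to a descent}

In this subsection and the next, $z$ admits a descent to $(L,\Gamma)$ and $\dim\Lambda_z=1$. Choose $\m\in\mathbb Z^\ell$ spanning $\Lambda_z$, and define
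\[
v:=\alpha f^{\m},\qquad\alpha:=f^{-\m}(z).
\]
A power of $\alpha$ lies in $L$. Hence $v(z')$ is a root of unity for each conjugate $z'$ of $z$ over $L$.

Along any path starting at $z$, put $\varphi:=\frac{1}{2\pi i}\log v$, with initial value $0$. The \emph{winding number} of a loop is the increment of $\varphi$. Fix a loop $\delta$ at $z$ with the least positive winding number $q$.

If units $v$ and $u$ have orders $m_b$ and $n_b$ at a puncture $b$, we write
\[
\partial_b(u,v):=(v^{n_b}/u^{m_b})(b).
\]
Borrowing a term from Rodriguez Villegas \cite{RV}, we call $(u,v)$ \emph{tempered} if all the $\partial_b(u,v)$ are roots of unity.

\begin{proposition}\label{prop:units}
There are an integer $j\ge1$, a non-zero vector $\n\in\mathbb Z^\ell$ orthogonal to $\m$, and a unit $u=\beta f^{\n}$ with $\beta\in\Qb^\times$, such that the following statements hold for every embedding of $\Qb$ in $\C$.
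\begin{enumerate}
\item[(a)] For each loop $\gamma$ at $z$ of winding number $0$, and each $p\in\{0,\dots,j\}$, we have $\int_\gamma\varphi^p\dlog u\in2\pi i\Q$.
\item[(b)] Let $\gamma$ be a path from $z$ to a conjugate $z'$ over $L$, along which $\varphi$ ends at $\varphi(z')$. The function $k\mapsto\int_{\gamma\delta^k}\varphi^j\dlog u$ is a polynomial on $\mathbb Z$, and its value at $k=-\varphi(z')/q$ lies in $2\pi i\Q$.
\item[(c)] The pair $(u,v)$ is tempered, and $\R\int_\delta\varphi\dlog u=q\log|u(z)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:crit}, there is a least degree $j+1\ge2$ in which $\mathfrak n$ and $\mathfrak a$ differ. The ideal $\mathfrak a$ is the kernel of the morphism $\operatorname{Lie}\Pi_{z,z}\to\Q(1)$ induced by $v$, so it is a submotive. The quotient $\mathfrak a/(\mathfrak n+\mathfrak a_{>j+1})$ is a non-zero sum of copies of $\Q(j+1)$. Hence there is a non-zero morphism of motives
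\[
\lambda\colon\mathfrak a\to\Q(j+1),\qquad\lambda(\mathfrak n)=0 .
\]
By the minimality of $j$, it also kills $[\mathfrak a,\mathfrak a]$. Thus $\lambda\circ\log$ is a homomorphism on $\exp\mathfrak a$.

Put $e:=|\m|^{-2}\sum_k m_ke_k$. Modulo $[\mathfrak a,\mathfrak a]$, the space $\mathfrak a_{j+1}$ equals $(\ad e)^j\mathfrak a_1$. Define a linear form $\n$ on $\mathfrak g_1$ by
\[
\n(e):=0,\qquad\n(X):=\lambda\big((-\ad e)^jX\big)\quad(X\in\mathfrak a_1).
\]
It is non-zero and orthogonal to $\m$. After scaling $\lambda$, it is integral. In the free Lie algebra on $\mathfrak g_1$, consider the ideal $\ker\m$. The coefficient of the word $\n\otimes\m^{\otimes j}$ vanishes on products of two or more elements of this ideal, and it takes the value $\n(X)$ on $(-\ad e)^jX$. So this coefficient is the pullback of $\lambda$ on the ideal, and of $\lambda\circ\log$ on its exponential. On the Chen series of a path $\gamma$ starting at $z$, it equals
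\begin{equation}\label{eq:word}
\frac{(2\pi i)^j}{j!}\int_\gamma\varphi^j\dlog u ,
\end{equation}
whatever the constant $\beta$ may be.

(a) If $\gamma$ is a loop of winding number $0$, then $\log I_\gamma$ is a rational Betti element of $\mathfrak a$. So \eqref{eq:word} lies in $(2\pi i)^{j+1}\Q$. Applying this to $\delta^{-k}\gamma\delta^k$ gives $\int_\gamma(\varphi+kq)^j\dlog u\in2\pi i\Q$ for all $k\in\mathbb Z$. Now compare the coefficients of the powers of $k$.

(b) Let $z_1,z_2$ be conjugates of $z$ over $L$, and let $1\in\Pi=\omega(\Pi_{z_1,z_2})$ be the canonical path. The Kummer class of $v(z_2)/v(z_1)$ is zero, so $g\cdot1\in\exp\mathfrak a$ for all $g\in U_{L'}$. Define $\xi(z_1,z_2)\in\cO(U_{L'})$ by
\[
\xi(z_1,z_2)(g):=\lambda(\log(g\cdot1)).
\]
Composition of paths gives $\xi(z_1,z_3)=\xi(z_1,z_2)+\xi(z_2,z_3)$.

By (F2), the group $\cK$ is Galois stable, so $c_{z_1}$ and $c_{z_2}$ both have image $\exp\mathfrak n$. An element $\kappa\in\cK$ acts on $\Pi_{z_1,z_2}$ by $P\mapsto c_{z_2}(\kappa)Pc_{z_1}(\kappa)^{-1}$. As $\lambda$ kills $\mathfrak n$, the function $\xi(z_1,z_2)$ is $\cK$-invariant, and so belongs to $\cO(U_{L,\Gamma})$. By (F2) again, $\xi(\sigma z_1,\sigma z_2)=\xi(z_1,z_2)$ for $\sigma\in\Gal(L'/L)$. Therefore $\sigma\mapsto\xi(z,\sigma z)$ is a homomorphism from a finite group to a $\Q$-vector space. It must vanish.

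It follows that $\lambda\circ\log$ is a $U_{L'}$-invariant function of degree $j+1$ on the motivic subtorsor $\exp\mathfrak a\subset\Pi_{z,z'}$. It thus maps rational Betti points into $(2\pi i)^{j+1}\Q$. One such point is $I_\gamma I_\delta^k$, with the rational exponent $k=-\varphi(z')/q$. The coefficients of $I_\gamma I_\delta^k$ are polynomials in $k$, so (b) follows from \eqref{eq:word}.

(c) We use the Beilinson--Deligne formula for the regulator of $\{u,v\}$. For a loop $\gamma$ at $z$ of winding number $W(\gamma)$, put
\[
r(\gamma):=\int_\gamma\varphi\dlog u-W(\gamma)\log u(z)\ \in\ \C/2\pi i\Q .
\]
This is additive in $\gamma$, because the periods of $\dlog u$ lie in $2\pi i\mathbb Z$. If $\gamma$ goes once around a puncture $b$, then $W(\gamma)=m_b$, and shrinking the circle gives $r(\gamma)=\log\partial_b(u,v)$. By (a), the map $r$ vanishes on $\ker W$, so $r=cW$ for some $c\in\C$. A puncture with $m_b\ne0$ shows that $e^c$ is algebraic. Multiplying $\beta$ by $e^c$, we arrange that $r=0$. Then $(u,v)$ is tempered.

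Temperedness does not depend on the embedding. For any embedding, it forces $c\in2\pi i\Q$ in the relation $r=cW$. Hence $r(\delta)=0$, and taking real parts finishes the proof.
\end{proof}

\subsection{Counting conjugates with Rolle's theorem}

Fix an embedding of $\Qb$ in $\C$. All conjugates of $z$ over $L$ lie on the lemniscate
\[
\mathcal C:=\{t\in\overline Y(\C)\mid|v(t)|=1\}.
\]
Orient $\mathcal C$ by increasing $\varphi$. At each critical point of $v$, as many arcs enter as leave. So we may decompose $\mathcal C$ into finitely many closed curves, each locally parametrized by $\varphi$, that together pass once through each non-critical point.

For a real function $\Psi$ defined off a finite subset of a closed curve, let $S(\Psi)$ be its number of sign changes, counted cyclically. Let $S$ be the sum of $S(\log|u|)$ over our closed curves.

\begin{proposition}\label{prop:rolle}
At most $S$ conjugates $z'$ of $z$ over $L$ satisfy $|u(z')|\ne1$. Moreover, $S\le C$ for a constant $C$ depending only on the family.
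\end{proposition}

\begin{proof}
Let $\widetilde Y$ be the infinite cyclic cover of $Y(\C)$ on which $\varphi$ is single-valued. We keep the name $z$ for its base point. Let $\tau$ be the deck transformation with $\varphi\circ\tau=\varphi+q$. For a real polynomial $P(X)$ of degree at most $j$, Proposition \ref{prop:units}(a) shows that
\[
F_P(t):=\R\int_z^tP(\varphi)\dlog u
\]
is single-valued on $\widetilde Y$. It satisfies $F_P(\tau t)=F_P(\tau z)+F_{P(X+q)}(t)$.

The operator $P\mapsto P(X+q)-P(X)$ kills only the constants, and $F_1(\tau z)=0$. Hence there is a linear form $\mu$ on these polynomials such that
\[
\mu(P(X+q))-\mu(P)=F_P(\tau z).
\]
Taking $P=X$ and using Proposition \ref{prop:units}(c), we get $\mu(1)=\log|u(z)|$. The functions $E_P:=F_P+\mu(P)$ satisfy $E_P(\tau t)=E_{P(X+q)}(t)$. Since $\varphi$ is real over $\mathcal C$, we may define
\begin{equation}
\Psi_p(t):=E_{(X-\varphi(t))^p}(t),\qquad0\le p\le j.
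\end{equation}
These functions are $\tau$-invariant, so they are defined on $\mathcal C\cap Y(\C)$. Along each closed curve, they satisfy
\begin{equation}\label{eq:ode}
\Psi_0=\log|u|,\qquad\frac{\mathrm d\Psi_p}{\mathrm d\varphi}=-p\,\Psi_{p-1}\quad(1\le p\le j).
\end{equation}
Near a puncture $b\in\mathcal C$ with local parameter $t_b$, the function $\varphi$ is holomorphic, and $\Psi_p(t)$ differs from $n_b(\varphi(b)-\varphi(t))^p\log|t_b|$ by a continuous function. So $\Psi_p$ is continuous on all of $\mathcal C$ when $p\ge1$.

Lift a conjugate $z'$ to $\widetilde Y$. For $k\in\mathbb Z$, we have
\[
F_{X^j}(\tau^kz')=E_{(X+kq)^j}(z')-\mu(X^j).
\]
By Proposition \ref{prop:units}(b), this polynomial in $k$ vanishes at $k=-\varphi(z')/q$. In other words, every conjugate is a zero of $\Phi:=\Psi_j-\mu(X^j)$.

If such a zero $z'$ is not isolated on a closed curve through it, then \eqref{eq:ode} and Rolle's theorem give zeros of $\Psi_{j-1},\dots,\Psi_0$ accumulating at $z'$. This forces $|u(z')|=1$. So it suffices to count isolated zeros.

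Suppose that a closed curve carries $s\ge1$ isolated zeros of $\Phi$. They cut it into $s$ arcs. On each arc, $\Phi$ vanishes at both ends without vanishing identically, so $\Psi_{j-1}$ takes both signs there. Hence $s\le S(\Psi_{j-1})$. On a closed curve, the derivative of a continuous, piecewise differentiable function changes sign at least as often as the function does. Thus \eqref{eq:ode} yields
\[
s\le S(\Psi_{j-1})\le\dots\le S(\Psi_0)=S(\log|u|).
\]
Summing over the closed curves proves the first claim.

Finally, $S$ is at most the number of connected components of
\[
\{t\in Y(\C)\mid\log|v(t)|=0,\ \log|u(t)|\ne0,\ \dlog v(t)\ne0\}.
\]
These sets belong to one family, with real parameters $(\m,\n,\log|\alpha|,\log|\beta|)$, that is definable in the real exponential field. That structure is o-minimal by Wilkie's theorem \cite{Wilkie}, so the number of components is bounded in the family.
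\end{proof}

\subsection{Quadratic bound in one variable}

\begin{theorem}\label{thm:two}
In the one-variable family, every descent has index at most $2$. That is, suppose that $L$ is any number field and $[L(z):L]\ge3$. Then the algebraic relations over $\cP(L)$ among the motivic values of $\log z$ and all the $\Li_{k_1,\dots,k_n}(z,1,\dots,1)$ follow from the shuffle relations and at most one linear relation between $\log z$, $\log(1-z)$ and an element of $\cP(L)$.
\end{theorem}

\begin{proof}
If $\dim\Lambda_z=2$, then powers of $z$ and $1-z$ lie in $L$. All conjugates of $z$ over $L$ then lie on both of the circles $|t|=|z|$ and $|1-t|=|1-z|$, so there are at most two.

By Lemma \ref{lem:crit}, it remains to consider a descent with $\dim\Lambda_z=1$. Temperedness at $0$ and $1$ says that $\alpha^{n_k}\beta^{-m_k}$ is a root of unity for $k=1,2$. As $\m$ and $\n$ are independent, $\alpha$ and $\beta$ are roots of unity. So $|u(t)|=|v(t)|=1$ means that $|t|=|1-t|=1$, or $t=\varrho^{\pm1}$. These two points are not critical for $v$, whose critical points are real. They are not conjugates of $z$ either, since $\dim\Lambda_\varrho=2$. At a puncture on $\mathcal C$, the function $\log|u|$ has the same infinite limit from every direction, so it does not change sign. Hence $S\le2$, and Proposition \ref{prop:rolle} gives $[L(z):L]\le2$.
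\end{proof}

\begin{remark}
The bound is attained. The motivic distribution and inversion formulae give $\Li_3(\varrho)=\frac13\zeta(3)+\frac{5}{162}\pi^3i$, which is a descent from $\Q(\varrho)$ to $\Q$.
\end{remark}

\section{Galois descents in arbitrary families}\label{sec:gen}

In a general family, two lemniscates may share an arc. The counting in the last proof then breaks down, and we replace it by equidistribution.

\subsection{Some properties of heights}

Let $X$ be a smooth, geometrically connected quasi-projective variety of dimension $d$ over $K$, and fix units $g_1,\dots,g_s$ on $X$ (constants are allowed). For a \emph{real monomial} $y=\prod_k g_k^{c_k}$, where $c_k\in\mathbb R$, the form $\dlog y$ and the functions $\log|y|$ at all places are well defined. For $t\in X(\Qb)$, let $h(y(t))$ be the sum of $\big|\log|y(t)|\big|$ over all places, normalized as for the absolute Weil height. This is a seminorm in $y$, and it is twice the Weil height when $y$ is a unit. A sequence in $X(\Qb)$ is \emph{generic} if no proper closed subvariety contains infinitely many of its terms.

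The next lemma is a special case of results of Yuan--Zhang \cite{YZ}. Passing to real limits of multiplicative relations is a device familiar from Habegger's work \cite{Habegger}.

\begin{lemma}\label{lem:YZ}
Let $y_1,\dots,y_d$ be real monomials with $\eta:=\dlog y_1\wedge\dots\wedge\dlog y_d\ne0$, and let $(t_\nu)$ be generic. Suppose that each $y_k$ is a limit of real monomials $y_{k,\nu}$ in $g_1,\dots,g_s$ with $h(y_{k,\nu}(t_\nu))=0$. Then the heights $h(g_k(t_\nu))$ are bounded. Moreover, the $\Gal(\Qb/K)$-orbits of the $t_\nu$ equidistribute in $X(\C)$ towards the probability measure proportional to $|\eta|$ on the real $d$-manifold
\[
T:=\{t\in X(\C)\mid|y_1(t)|=\dots=|y_d(t)|=1,\ \eta(t)\ne0\}.
\]
\end{lemma}

\begin{proof}
We use two facts about a nef adelic line bundle $\overline{\mathcal L}$ on $X$ of positive geometric degree.
\begin{itemize}
\item Any Weil height on $X$ is $O(1+h_{\overline{\mathcal L}})$ on a non-empty Zariski open set \cite[\S5.3]{YZ}.
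\item If $\overline{\mathcal L}^{d+1}=0$, then the Galois orbits of a generic sequence with $h_{\overline{\mathcal L}}\to0$ equidistribute towards the normalization of $c_1(\overline{\mathcal L})^d$ \cite[Theorem 5.4.3]{YZ}.
\end{itemize}
Consider the Green functions $\log\max(1,|y_1|,\dots,|y_d|)$ at all places. For rational exponents, they define a rational multiple of the pullback of the canonically metrized $\cO_{\mathbb P^d}(1)$. This is nef, and its top arithmetic self-intersection is $0$. Changing the exponents by at most $\varepsilon$ changes the Green functions by at most $\varepsilon\sum_k\big|\log|g_k|\big|$. So rational approximations converge in the boundary topology of \cite{YZ} to a nef adelic line bundle $\overline{\mathcal L}$ with $\overline{\mathcal L}^{d+1}=0$.

Where $\eta\ne0$, the $\log y_k$ are local coordinates, and there $c_1(\overline{\mathcal L})^d$ is a fixed positive multiple of $|\eta|$ on $T$. It gives no mass to the zero locus of $\eta$, since the Green function is continuous. Multiplying the $y_k$ by suitable real powers of $2$ makes $T$ non-empty without changing the geometric degree. As that degree bounds the total mass, it is positive.

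By hypothesis, $h_{\overline{\mathcal L}}(t_\nu)\le\sum_kh(y_k(t_\nu))\le o(1)\sum_kh(g_k(t_\nu))$. The first fact shows that the last sum is bounded. Hence $h_{\overline{\mathcal L}}(t_\nu)\to0$, and the second fact applies.
\end{proof}

\subsection{Uniform bound for the index}

We first treat the points with several logarithmic relations. The proof compares two limit measures, in the manner of the proofs of the Bogomolov conjecture by Ullmo \cite{Ullmo} and Zhang \cite{Zhang}.

\begin{proposition}\label{prop:two}
The degree $[L(z):L]$ is bounded as $(L,\Gamma)$ runs over all targets and $z$ runs over all points with $\dim\Lambda_z\ge2$.
\end{proposition}

\begin{proof}
Suppose that the degree tends to infinity along a sequence $(L_\nu,\Gamma_\nu,z_\nu)$. Let $A_\nu$ be the set of conjugates of $z_\nu$ over $L_\nu$. A given proper subvariety of $Y^3$ cannot contain $A_\nu^3$ for large $\nu$. So we can choose a generic sequence of points $(t_{0,\nu},t_{1,\nu},t_{2,\nu})\in A_\nu^3$.

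Choose orthonormal vectors $\m_\nu,\m'_\nu\in\Lambda_{z_\nu}\otimes\mathbb R$. After passing to a subsequence, they converge to orthonormal vectors $\m,\m'$. For an integral vector in $\Lambda_{z_\nu}$, the corresponding monomial is constant on $A_\nu$ up to roots of unity. Hence each of the real monomials
\[
y_1=\frac{f^{\m}(t_1)}{f^{\m}(t_0)},\qquad
y_2=\frac{f^{\m'}(t_1)}{f^{\m'}(t_0)},\qquad
y_3=\frac{f^{\m}(t_2)}{f^{\m}(t_0)},\qquad
y_4=\frac{f^{\m'}(t_2)}{f^{\m'}(t_0)}
\]
on $Y^3$ is a limit of the kind required in Lemma \ref{lem:YZ}.

The forms $\dlog f_k$ have linearly independent residue vectors. So the rational function $\rho:=\dlog f^{\m'}/\dlog f^{\m}$ is not constant. The form
\[
\eta:=\dlog y_1\wedge\dlog y_2\wedge\dlog y_3=\pm\big(\rho(t_1)-\rho(t_0)\big)\bigwedge_{k=0}^2\dlog f^{\m}(t_k)
\]
is therefore non-zero. Replacing $y_3$ by $y_4$ gives the form $\eta'=\rho(t_2)\eta$, which is non-zero as well.

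Apply Lemma \ref{lem:YZ} to both triples. The two limit measures coincide. So the two manifolds $T$ share a non-empty open piece, on which $|\eta'|/|\eta|$ is constant. Both forms are purely imaginary on this piece, so $\rho(t_2)$ is real, and hence locally constant, on it. The piece is a totally real submanifold of maximal dimension in $Y^3(\C)$. This forces $\rho$ to be constant, a contradiction.
\end{proof}

\begin{proposition}\label{prop:one}
Let $(z_\nu)$ be a generic sequence in $Y(\Qb)$. Suppose that each $z_\nu$ admits a descent to a target $(L_\nu,\Gamma_\nu)$, with $\dim\Lambda_{z_\nu}=1$. Then the heights $h(f_k(z_\nu))$ and the indices $[L_\nu(z_\nu):L_\nu]$ are bounded.
\end{proposition}

\begin{proof}
It suffices to obtain these bounds along a subsequence of any given subsequence. Let $v_\nu=\alpha_\nu f^{\m_\nu}$ and $u_\nu=\beta_\nu f^{\n_\nu}$ be the units from Proposition \ref{prop:units}. Replace them by positive real powers, so that $\m_\nu$ and $\n_\nu$ become orthonormal.

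\emph{Passing to the limit.} Fix local parameters over $K$ at the punctures. Let $V\subset K^\times\otimes\mathbb R$ be the finite-dimensional space spanned by the leading coefficients of the $f_k$. Temperedness says that, for each puncture $b$, the element $\alpha_\nu^{n_b}\beta_\nu^{-m_b}$ of $\Qb^\times\otimes\mathbb R$ equals a monomial in these coefficients with bounded exponents. Taking orders at the punctures is injective on $\mathbb R^\ell$. By compactness, some minor $m_bn_{b'}-m_{b'}n_b$ therefore exceeds a fixed positive constant in absolute value. Solving the two corresponding equations shows that $\alpha_\nu$ and $\beta_\nu$ lie in a bounded subset of $V$.

After passing to a subsequence, $v_\nu$ and $u_\nu$ thus converge to real monomials $v$ and $u$ with orthonormal exponent vectors. From now on, $m_b$ and $n_b$ denote the real orders of these limits. Temperedness passes to the limit in the form
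\begin{equation}\label{eq:temp}
n_b\log|v(t)|-m_b\log|u(t)|\longrightarrow0\qquad(t\to b).
\end{equation}
Since $h(v_\nu(z_\nu))=0$, Lemma \ref{lem:YZ} applies with $d=1$. It bounds the heights. It also shows that the conjugates of $z_\nu$ over $K$ equidistribute towards a measure whose support is the whole of $\{|v|=1\}\cap Y(\C)$.

\emph{Consequence of unbounded indices.} Suppose that $[L_\nu(z_\nu):L_\nu]\to\infty$. Apply Proposition \ref{prop:rolle} to all embeddings of $\Qb$ in $\C$ that fix $K$, and average. We find that the proportion of conjugates of $z_\nu$ over $K$ with $|u_\nu|\ne1$ is at most $C/[L_\nu(z_\nu):L_\nu]$, which tends to $0$. As $\log|u_\nu|\to\log|u|$ locally uniformly, equidistribution gives
\begin{equation}\label{eq:uni}
\log|u|=0\quad\text{on }\{|v|=1\}\cap Y(\C).
\end{equation}

\emph{Maximum principle.} If $m_b=0\ne n_b$, then \eqref{eq:temp} shows that the curve $|v|=1$ passes through $b$, where $\log|u|$ is unbounded. This contradicts \eqref{eq:uni}. Hence $n_b=0$ whenever $m_b=0$.

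Let $c$ be the maximum of $n_b/m_b$ over the punctures with $m_b<0$, attained at $b_0$. Consider
\[
H:=\log|u|-c\log|v|
\]
on the component of $\{|v|>1\}\subset\overline Y(\C)$ that contains $b_0$. It is harmonic away from the punctures with $m_b<0$. At those, it has the singularity $(n_b-cm_b)\log|t_b|$, with $n_b-cm_b\ge0$. So $H$ is subharmonic. It vanishes on the boundary by \eqref{eq:uni}, and at the interior point $b_0$ by \eqref{eq:temp}. The maximum principle gives $H\equiv0$. Then $\dlog u=c\dlog v$, which contradicts the orthonormality of the exponent vectors.
\end{proof}

\begin{theorem}\label{thm:main}
For every family, there is a constant $D$ with the following property. If $(L,\Gamma)$ is any target and $z\in Y(\Qb)$ satisfies $[L(z):L]>D$, then the kernel of
\[
\mathrm{ev}_z\colon\cP(L,\Gamma)\otimes\cO(\Pi)\longrightarrow\cP(L')
\]
is either zero or generated by a single logarithmic relation. In particular, every descent has index at most $D$.
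\end{theorem}

\begin{proof}
By Proposition \ref{prop:two}, we have $\dim\Lambda_z\le1$ once $D$ is large. By Lemma \ref{lem:crit}, there is no descent when $\Lambda_z=0$. Suppose that there were descents with $\dim\Lambda_z=1$ and with indices tending to infinity. The degrees of these points over $K$ would tend to infinity too, so the points would form a generic sequence. This contradicts Proposition \ref{prop:one}.
\end{proof}

\begin{remark}
Unlike Theorem \ref{thm:two}, this proof gives no explicit value of $D$. The constant must depend on the family: the distribution relation $\Li_2(z^N)=N\sum_{\zeta^N=1}\Li_2(\zeta z)$ produces descents of index $N$.
\end{remark}

\subsection{Application to descents of a fixed level}

\begin{corollary}\label{cor:finite}
Fix a family and a target $(L,\Gamma)$ with $\dim\Gamma<\infty$. For all but finitely many $z\in Y(\Qb)$, the kernel of $\mathrm{ev}_z$ is either zero or generated by a single logarithmic relation.
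\end{corollary}

\begin{proof}
Maurin \cite{Maurin} proved the following. Suppose that an irreducible curve in $\mathbb G_m^\ell$ over $\Qb$ lies in no translate of a proper subtorus, and that $\Delta\subset\mathbb G_m^\ell(\Qb)$ is a subgroup of finite rank. Then the curve has only finitely many points in the union of the sets $\Delta\cdot G$, where $G$ runs over the subtori of codimension $2$. Apply this to the image of $(f_1,\dots,f_\ell)$, with $\Delta$ the group of points whose coordinates have classes in $\Gamma$. It shows that only finitely many $z$ have $\dim\Lambda_z\ge2$.

Infinitely many distinct points with a descent and with $\dim\Lambda_z=1$ would form a generic sequence. By Proposition \ref{prop:one}, their heights and their degrees over the fixed field $L$ would be bounded. This contradicts Northcott's theorem.
\end{proof}

\begin{remark}
The motivic CMZVs of level $N$ lie in $\cP(L,\Gamma)$ as soon as $L$ contains the $N$-th roots of unity $\zeta$ and $\Gamma$ contains the non-zero numbers $1-\zeta$. The degree-one derivations of $\mathfrak g$ form a finite-dimensional space, so a finite-dimensional enlargement of such a $\Gamma$ gives a target whenever $L\supseteq K$. Thus Corollary \ref{cor:finite} answers Question \ref{q}(b), with one finite set that serves for all weights.
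\end{remark}

\subsection{Application to Au's sums}

For algebraic $z\ne1$ on the unit circle, the motivic lifts of $2\R g_{w,n}(z)$ and $2i\I g_{w,n}(z)$ are $g^{\mathfrak m}_{w,n}(z)\pm g^{\mathfrak m}_{w,n}(1/z)$.

\begin{corollary}
Let $2\le n\le w-1$. If either of the periods $g^{\mathfrak m}_{w,n}(z)\pm g^{\mathfrak m}_{w,n}(1/z)$ lies in $\cP(L)$, then $[L(z):L]\le2$. In particular:
\begin{enumerate}
\item[(a)] it can be a combination of motivic CMZVs only if $z$ has degree at most $2$ over a cyclotomic field;
\item[(b)] for $z=e^{2\pi i/N}$, it can be a combination of motivic AMZVs only if $N\in\{2,3,4,6\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $[L(z):L]\ge3$. By Theorem \ref{thm:two} and Lemma \ref{lem:crit}, some element $\theta\in\operatorname{Lie}\cK$ of degree $w$ acts on $\Pi_{x,z}$ through $X:=(\ad e_1)^{w-1}e_2$. The map $t\mapsto1/t$ sends $e_1$ to $-e_1-e_2$ and fixes $e_2$. Also, $\cK$ acts trivially on the paths between the standard tangential base points. So $\theta$ acts on $\Pi_{x,1/z}$ through $X':=(-1)^{w-1}(\ad(e_1+e_2))^{w-1}e_2$.

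The function $g_{w,n}$ is the sum of the coefficients of those words of length $w$ that contain $e_2$ exactly $n$ times and end in $e_2$. This sum vanishes on $X$, as $n\ge2$. On $(-1)^{w-1}X'$, it equals the coefficient of $y^n$ in
\[
(1+y)^{w-1}y+\sum_{k=1}^{w-1}(-1)^k\binom{w-1}{k}(1+y)^{w-2}y^2=y(1+y)^{w-2}.
\]
Hence $\theta$ maps each of our two periods to $\pm\binom{w-2}{n-1}\ne0$, whereas it annihilates $\cP(L)$.
\end{proof}

\begin{remark}
As far as descents to levels $1$ and $2$ are concerned, part (b) confirms, motivically and in all weights, what Zhou \cite[\S4.4]{Zhou} observed for $N\in\{5,7,8,9,10,12\}$ at these depths. His remaining case $N=3$ has index $2$, and is not decided by our bound.
\end{remark}

\end{document}
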